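\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\calB}{{\mathcal{B}}}
\newcommand{\calD}{{\mathcal{D}}}
\newcommand{\calE}{{\mathcal{E}}}
\newcommand{\calN}{{\mathcal{N}}}
\newcommand{\calW}{{\mathcal{W}}}
\newcommand{\cut}{{\rm cut}}

\begin{document}

\begin{center}
\begin{Large}
Counterexamples to the binding property for molecules with integer nuclear charges, convex geometry of Coulomb packings, and charged shells of hydrogen
\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
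\end{center}
\vspace{0.2in}

{\bf Abstract.} The binding property says that nuclei which bind $N$ electrons also bind $N-1$. It is known to fail for nuclei of very small fractional charge \cite{DLN24}. We prove that it fails for the many-electron Schr\"odinger operator with clamped nuclei of charge one, and that $54$ protons are enough. We also show that every pattern of gaps occurs: for each finite set $P$ of positive integers and each large $N_0$, some arrangement of protons binds $N$ electrons if and only if $N\le N_0$ or $N-N_0\in P$. The patterns come from faces of a polytope of classical Coulomb packings on finitely many sites. A large shell of hydrogen anions lifts them to the ionization threshold of the quantum problem.

\section{Introduction}
If a molecule can hold $N$ electrons, can it hold $N-1$? For $K$ nuclei of total charge $Z$, all electron numbers up to $Z$ are bound \cite{Zh60}, and none from $2Z+K$ on \cite{Li84}. For more on the upper end see \cite{Ru82, Si82, Na12a, Lia26}, and the recent bound $Z+CK$ for strict binding in \cite{OA26}. None of these results says whether the bound electron numbers form an interval. This {\it binding property} is a long-standing open problem, usually stated for atoms \cite{LS10, Na12b, Na22}. It would follow from convexity of the energy in $N$, which has been conjectured for atoms and molecules \cite{PPLB82, Li83}.

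The closest earlier work is due to Di Marino, Lewin and Nenna \cite{DLN24}. They found six nuclei which bind $2$ or $4$ electrons but not $3$. Their nuclear charges tend to zero as the nuclei move apart, and they leave the case of integer charges open. We settle the binding problem for molecules with integer charges, and determine all possible sets of bound electron numbers up to a shift.

Our strategy resembles the one by which Friesecke \cite{Fr18} refuted the Monge ansatz in multi-marginal optimal transport. One finds, on finitely many sites, an optimal uniform filling which is a half-and-half mixture of two packings, and then builds a continuous problem which reduces to the finite one.
\\[2mm]
{\bf Electrons in the field of protons.}
For a finite set $S\subset\R^3$ let $V(S)=\sum_{\{x,y\}\subset S}|x-y|^{-1}$. A {\it cluster} is a finite nonempty set $F\subset\R^3$ of proton positions, and $Z=|F|$. Its $N$-electron Hamiltonian is
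\be
 H_N=\sum_{k=1}^N\Bigl(-\tfrac12\Delta_{x_k}-\sum_{y\in F}\frac1{|x_k-y|}\Bigr)+\sum_{k<l}\frac1{|x_k-x_l|}+V(F)
\ee
on $\bigwedge^NL^2(\R^3;\mathbb{C}^2)$. Let $E_F(N)$ be the bottom of the spectrum, with $E_F(0)=V(F)$, and put
$$
 \calB(F)=\{N\ge1 \, : \, E_F(N)\mbox{ is an eigenvalue of }H_N\}.
$$
We use three classical facts. The first two hold for arbitrary positive integer nuclear charges.
\\[1mm]
(F1) $E(N)\le E(N-1)$. If the inequality is strict, $E(N)$ is an eigenvalue (HVZ theorem, see \cite{CFKS87}). It is strict for $N\le Z$ \cite{Zh60}. The differences $E(N)-E(N')$ are continuous in the nuclear positions, also when nuclei merge, because the attractive potential is continuous in $L^{3/2}+L^\infty$.
\\[1mm]
(F2) If $E(N)$ is an eigenvalue then $N<2Z+K$ \cite{Li84}. So for a cluster, $E_F$ is constant from $3Z-1$ on.
\\[1mm]
(F3) For one proton, $E(0)=0$, $E(1)=-\frac12$, and $E(n)=-\frac12-A$ for $n\ge2$, where $0<A\le\frac16$.
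\\[1mm]
Positivity of the electron affinity $A$ is due to Bethe \cite{Be29}. The upper bound follows by Bazley's argument \cite{Ba60}. Let $\phi$ be the hydrogen ground state. The mean of $|x_1-x_2|$ in $\phi\otimes\phi$ is at most $3$, so by Cauchy-Schwarz $|x_1-x_2|^{-1}$ dominates $\frac13$ times the projection onto $\phi\otimes\phi$. Hence $E(2)\ge\min\{-1+\frac13,-\frac58\}=-\frac23$.
\\[2mm]
{\bf The counterexamples.}
\begin{theorem}\label{T:main} Let $P$ be a finite set of positive integers. For every sufficiently large $N_0$ there is a cluster $F$ with
\be\label{main}
 \calB(F)=\{1,...,N_0\}\cup(N_0+P).
\ee
Moreover $E_F(N)<E_F(N-1)$ for all $N\in\calB(F)$.
\end{theorem}
For instance, $P=\{100\}$ gives a molecule which binds $N_0$ electrons and $N_0+100$ electrons, but no number in between. By the last assertion and (F1), it does not matter whether binding is defined by existence of a ground state or by a strict energy inequality. Our proof gives no explicit size for these clusters. If one only asks for some gap, there is an explicit bound.
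\begin{theorem}\label{T:small} Let $z$ be a positive integer such that an atom of nuclear charge $z$ has no ground state with $2z$ or more electrons. Then there is a cluster $F$ of $6z+6$ protons for which $\calB(F)$ is not an interval. In particular there is such a cluster of $54$ protons.
\end{theorem}
The last assertion is the case $z=8$, since an atom with a ground state has $N<1.22\,z+3z^{1/3}$ \cite{Na12a}. Liang's recent preprint \cite{Lia26} shows that helium does not bind three electrons. Given that result, either helium binds four and is itself a counterexample, or $z=2$ is admissible and $18$ protons suffice. We do not use \cite{Lia26} otherwise.

The shift in \eqref{main} cannot be arbitrary: if $1\notin P\neq\emptyset$, then (F1) and (F2) force $\max P<2N_0$. The ions in Theorem \ref{T:main} are highly negative, with $N_0\approx2Z$. We do not decide whether one can take $N_0=Z$, and the binding property for single atoms remains open.
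\\[2mm]
Here is the physical picture. A gap in $\calB(F)$ requires more than a non-convex energy. The non-convexity must occur exactly where the slope of the energy reaches zero, and one must exclude that the missing electron is bound very weakly, far away. We first build a core, made of distant pairs of protons, such that $E(n)+un$ has the desired ups and downs for some $u\in(0,A)$. We then surround it by $M$ protons near a sphere of radius $M/u$. If each of them carries two electrons, the potential felt by an electron is raised by $u$ inside the sphere. This tilts the energy of the core by the right amount. Since $u<A$, the shell keeps its own electrons, and its charge repels any electron outside.

\section{Convex geometry of Coulomb packings}\label{S:geo}
Let $X\subset\R^3$ be a finite set of sites. A {\it packing} is a subset $S\subseteq X$. In a potential $v:X\to\R$ it has the energy
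\be
 \calE(S)=V(S)+\sum_{x\in S}v(x), \qquad\mbox{and we set}\quad e(n)=\min_{|S|=n}\calE(S),
\ee
with $e(n)=+\infty$ for $n>|X|$. The sets of minimizers of $\calE$, as $v$ varies, are the vertex sets of the lower faces of the polytope ${\rm conv}\{(1_S,V(S)):S\subseteq X\}$.
\begin{definition} A sequence $f(0),f(1),...$ has pattern $P$ at $m$ if $f$ is strictly decreasing on $\{0,...,m\}\cup(m+P)$, and $f(n)>f(m)$ for all other $n$.
\end{definition}
\begin{theorem}\label{T:class} For every nonempty finite set $P$ of positive integers there are $X$, $v$ and $m$ such that $e$ has pattern $P$ at $m$.
\end{theorem}
We obtain this from a result on the edges of the polytope.
\begin{definition} Let $j\ge1$. The pair $(X,v)$ is a $j$-switch if $\calE$ has exactly two minimizers $S^0$, $S^1$, and $|S^1|-|S^0|=j$.
\end{definition}
\begin{theorem}\label{T:switch} For every $j\ge1$ there is a $j$-switch.
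\end{theorem}
Both proofs rest on two observations.
\\[2mm]
1) {\it Six sites.} Let $X_6$ consist of $p_\pm=(\pm7,0,0)$, $s_\pm=(\pm17,0,0)$ and $t_\pm=(0,\pm7,0)$. This is an integer version of the configuration found in \cite{DLN25} and used in \cite{DLN24}. For $S\subseteq X_6$ let
$$
 \cut(S)=\sum_{x\in S,\;y\notin S}\frac1{|x-y|}=\sum_{x\in S}\cut(\{x\})-2V(S).
$$
By Table \ref{Table:1}, the only maximizers are $\{p_+,p_-\}$ and its complement. Thus the cheapest way to occupy each site with probability $\frac12$ is to mix a packing of two particles with one of four. This mixture plays the role of the Frenkel-Kontorova plan in \cite{Fr18}.
\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c||l|c||l|c|}
\hline
$S$ & & $S$ & & $S$ & \\ \hline\hline
$p_+$ & 415.1 & $s_+,s_-$ & 500.9 & $p_+,p_-,s_+$ & 683.9\\
$t_+$ & 382.2 & $p_+,t_+$ & 595.3 & $p_+,p_-,t_+$ & 665.6\\
$s_+$ & 279.9 & $p_+,s_+$ & 495.0 & $p_+,s_+,s_-$ & 632.7\\
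$p_+,p_-$ & {\bf 687.4} & $p_+,s_-$ & 611.7 & $p_+,s_+,t_+$ & 566.4\\
$t_+,t_-$ & 621.6 & $s_+,t_+$ & 553.3 & $p_+,s_-,t_+$ & 683.1\\ \hline
\end{tabular}
\end{center}
\caption{The values $1000\,\cut(S)$, to within $0.1$, for all nonempty proper subsets of $X_6$ up to reflections and complementation. The distances which occur are $10$, $14$, $24$, $34$, $7\sqrt2$ and $13\sqrt2$.}
\label{Table:1}
\end{table}
\\[2mm]
2) {\it Coupling of switches.} Take finitely many $j_a$-switches and distinct points $z_a$. Translate the $a$-th switch by $\rho z_a$, and let $\rho\to\infty$. The packings $\bigcup_aS_a^{\sigma_a}$, $\sigma_a\in\{0,1\}$, lie below all others by a fixed amount. In such a packing, switches $a$ and $b$ interact by
$$
 \frac{(|S_a^0|+j_a\sigma_a)(|S_b^0|+j_b\sigma_b)}{\rho|z_a-z_b|}+O(\rho^{-2}).
$$
Changing $v$ by $t$ at one point of $S_a^1\setminus S_a^0$ adds exactly $t\sigma_a$. So for any real numbers $w_a$, a change of order $1/\rho$ in $v$ gives these packings the energies
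\be\label{couple}
 {\rm const}+\frac{G(\sigma)}\rho+O(\rho^{-2}),\qquad G(\sigma)=\sum_aw_a\sigma_a+\sum_{a<b}\frac{j_aj_b\,\sigma_a\sigma_b}{|z_a-z_b|}.
\ee
If $G$ has exactly two minimizers, a further change of order $\rho^{-2}$, in a switch where they differ, makes the two corresponding packings the only minimizers of $\calE$.
\\[2mm]
{\bf Proof of Theorem \ref{T:class} using Theorem \ref{T:switch}.} Couple one $j$-switch for each $j\in P$, with $w_j=-\varepsilon j$. Let $S_0$ be the packing with all switches off, $S_j$ the one with only switch $j$ on, and $k=|S_0|$. Then $|S_j|=k+j$, and $G$ takes the value $-\varepsilon j$ there. If two or more switches are on, $G$ is bounded below by a positive constant as $\varepsilon\to0$. Choose $\varepsilon$ small and then $\rho$ large. Then $\calE(S_j)$ is strictly decreasing in $j\in\{0\}\cup P$, and there is $\delta>0$ with
\be\label{delta}
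 \calE(S_j)>\calE(S_0)-\delta \;\;(j\in P),\qquad \calE(S)>\calE(S_0)+k\delta\;\;\mbox{ for all other }S\neq S_0.
\ee
Now add a reservoir of $k$ sites with $v=-\delta$, and neglect for the moment all Coulomb terms involving them.

Let $n<2k$, and take a packing of least energy among those with at most $n$ particles. Its reservoir is not full. Otherwise we would have $n\ge k$ and fewer than $k$ particles on the switches, so by \eqref{delta} $S_0$ with an empty reservoir would be better. Hence one more particle lowers the energy, that is, $e(n+1)<\min_{n'\le n}e(n')$.

Also by \eqref{delta}, the only packings of energy at most $\calE(S_0)-k\delta$ are the $S_j$, $j\in\{0\}\cup P$, with full reservoir. Thus $e$ has pattern $P$ at $2k$. The finitely many strict inequalities involved survive when the neglected terms are restored, provided the reservoir sites are far from the switches and from each other. \qed
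\\[2mm]
{\bf Proof of Theorem \ref{T:switch}.} One site with $v=0$ is a $1$-switch. Couple six $j$-switches at the points of $X_6$, with $w_a=-\frac12j^2\cut(\{z_a\})$. Then $G=-\frac12j^2\cut$, and we obtain a $2j$-switch. (This doubling step is the multiscale construction of \cite{DLN25}.) For $j\ge2$, couple a $j$-switch and a $1$-switch, with $w_1=w_2$ negative and small. The minimizers of $G$ are $(1,0)$ and $(0,1)$, and we obtain a $(j-1)$-switch. The two operations generate all $j$. \qed

\section{Distant fragments, the Coulomb barrier, and an example with 54 protons}\label{S:frag}
From now on charges are counted so that an electron has charge $+1$ and a proton $-1$. The letters $c$, $C$ denote positive constants.

Let $F$ be a union of fragments $F_i$ with centres $y_i$. A {\it piece} is an $H^1$ function $\Phi$ of $N$ electrons whose labels are divided into one group for each fragment and a remainder of {\it free} electrons. It is antisymmetric within each group, and the electrons of group $i$ are confined to a ball around $y_i$. The balls are disjoint. If there are no free electrons, antisymmetrizing $\Phi$ does not change its Rayleigh quotient, so this quotient is at least $E_F(N)$.

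The first lemma is a form of the geometric localization method \cite{MS80, Ru82, Si82}. We need it for fragments whose ionization energy is as small as their mutual interaction. Fix $N$ and finitely many distinct points $a_i$, and let $y_i=Ra_i$, $R\to\infty$. Let $F_i$ consist of a fixed number $Z_i$ of protons at bounded distance from $y_i$. Its shape may depend on $R$. For occupation numbers $n=(n_i)$ put $q_i=n_i-Z_i$ and
$$
 W(n)=\sum_iE_{F_i}(n_i)+\sum_{i<j}\frac{q_iq_j}{|y_i-y_j|}.
$$
By (F1) and compactness, uniformly in $R$,
\be\label{zh}
 E_{F_i}(Z_i-1)\ge E_{F_i}(Z_i)+c.
\ee
\begin{lemma}\label{L:frag} a) To each normalized $N$-electron state $\Psi$ of finite energy there belong pieces $\Phi$ with $\sum|\Phi|^2=|\Psi|^2$ and $\sum\langle\Phi,H_N\Phi\rangle\le\langle\Psi,H_N\Psi\rangle+o(1/R)$. Their balls have radius $o(R)$, and their free electrons are at distance at least $\sqrt R$ from all centres. A piece with group sizes $n$ satisfies
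\be\label{piece}
 \langle\Phi,H_N\Phi\rangle\ge\int|\Phi|^2\Bigl(W(n)+\sum_{x\;{\rm free}}\sum_i\frac{q_i}{|x-y_i|}-o(1/R)\Bigr).
\ee
The errors are uniform in $\Psi$.
\\[1mm]
b) If $q_i\ge0$ and $E_{F_i}(n_i-1)\ge E_{F_i}(n_i)+c/R$ for all $i$, then $E_F(\sum n_i)\le W(n)+o(1/R)$.
\end{lemma}
{\bf Proof.} a) Let $r_l=R^{1-3^{-l}}$ and $D(x)=\min_i|x-y_i|$. For $l=1,...,N+1$ choose $\zeta_l:\R^3\to[0,1]$, with $|\nabla\zeta_l|\le C/r_2$, which vanishes for $D(x)\in[r_{2l},r_{2l+1}]$ and equals $1$ for $D(x)\notin[\frac12r_{2l},2r_{2l+1}]$. The latter $N+1$ intervals are disjoint. So for each configuration at least one of the products $\Pi_l=\prod_k\zeta_l(x_k)$ equals $1$. The symmetric functions $J_l=\Pi_l/(\sum_{l'}\Pi_{l'}^2)^{1/2}$ therefore satisfy $\sum J_l^2=1$ and $|\nabla J_l|\le C/r_2$. By the IMS formula \cite{CFKS87}, passing to the $J_l\Psi$ costs $O(r_2^{-2})=o(1/R)$.

Each $J_l\Psi$ is a sum of pieces with separated supports, according to which electrons lie within $r_{2l}$ of which centre. In a piece, bound the Hamiltonian of fragment $i$ below by $E_{F_i}(n_i)$, and drop the kinetic energy and mutual repulsion of the free electrons. In the remaining terms replace each fragment by a point charge $q_i$ at $y_i$. The error is $O(r_{2l}/r_{2l+1}^2)=o(1/R)$.

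b) Apply a) to $F_i$ alone and its ground state with $n_i$ electrons. Some piece has Rayleigh quotient at most $E_{F_i}(n_i)+o(1/R)$. This piece has no free electron. Otherwise, by \eqref{piece}, its quotient would exceed $E_{F_i}(n_i)$ by at least $c/(2R)$: use the hypothesis if at least $Z_i$ electrons remain in the group, and \eqref{zh} if not. The product of these pieces over $i$ is the required trial state. \qed
\\[2mm]
We note two consequences for fragments of fixed shape. First, a) and compactly supported trial states give
\be\label{conv}
 E_F(N)\to\min\Bigl\{\sum E_{F_i}(n_i):\sum n_i=N\Bigr\}.
\ee
Second, let $u>0$, and let $Q_i$ be the set of minimizers of $n\mapsto E_{F_i}(n)+un$. If $\min Q_i\ge Z_i$ for all $i$ and $N\in\sum_iQ_i$, then
\be\label{first}
 E_F(N)=\min\Bigl\{W(n):n_i\in Q_i,\;\sum n_i=N\Bigr\}+o(1/R).
\ee
Indeed, a piece with a free electron or with some $n_i\notin Q_i$ is worse by a constant, and b) applies to the remaining occupations.

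The second lemma says that a ground state of a negative ion cannot keep an electron far away, even at threshold. Like the proof of (F2) in \cite{Li84}, it multiplies the Schr\"odinger equation by a growing function of one electron.
\begin{lemma}\label{L:barrier} For $b,\varepsilon>0$ there is $\Lambda$ with the following property. Let $F\subset B(0,L)$, and let $\calN$ count the electrons in $B(0,L)$. Suppose that, as forms on $(N-1)$-electron states,
\be\label{hyp}
 \calN+bL\bigl(H_{N-1}-E_F(N)\bigr)\ge(1+\varepsilon)Z.
\ee
Then in any ground state of $H_N$, the probability of finding an electron outside $B(0,\Lambda L)$ is at most $3/(\varepsilon L)$.
\end{lemma}
{\bf Proof.} Take $\lambda\ge\max\{b,2\}$ large, and fix $x_N=x$ with $|x|\ge\lambda L$. The potential felt by this electron is at least $\calN/(|x|+L)-Z/(|x|-L)$. Also $H_{N-1}-E_F(N)\ge0$ and $bL\le|x|+L$. So by \eqref{hyp}, the sum of $H_{N-1}-E_F(N)$ and this potential is at least
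$$
 \frac{(1+\varepsilon)Z}{|x|+L}-\frac Z{|x|-L}\ge\frac{\varepsilon Z}{2|x|}.
$$
Let $\Psi$ be a normalized ground state and $g=\min\{(|x_N|/L-\lambda)_+,T\}$. The eigenvalue equation gives
$$
 \frac{\varepsilon Z}2\int\frac{g^2}{|x_N|}|\Psi|^2\le\langle g\Psi,(H_N-E_F(N))g\Psi\rangle=\frac12\int|\nabla g|^2|\Psi|^2\le\frac1{2L^2}.
$$
Let $T\to\infty$. For $|x_N|\ge2\lambda L$ we then have $g^2/|x_N|\ge1/L$, so this event has probability at most $1/(\varepsilon ZL)$. Sum over the $N<3Z$ electrons and put $\Lambda=2\lambda$. \qed
\\[2mm]
{\bf Proof of Theorem \ref{T:small}.} We proceed in three steps.
\\[1mm]
1) {\it A fragment near threshold.} Let $G_t$ consist of $z$ protons on a line with spacing $t$. The function $t\mapsto E_{G_t}(2z-1)-E_{G_t}(3z)$ is continuous. It tends to $0$ as $t\to0$, by hypothesis and (F1), and to $A$ as $t\to\infty$, by \eqref{conv}. So it equals $1/R$ at some $t_R>0$ which stays bounded as $R\to\infty$. Write $G=G_{t_R}$. Along a subsequence, the limits
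$$
 \eta(n)=\lim R\,\bigl(E_G(n)-E_G(3z)\bigr)\in[0,\infty]
$$
exist. We have $\eta(n)=\infty$ for $n<z$, $\eta(2z-1)=1$, and $\eta(n)=0$ for $n\ge3z$. Let $k_-$ be the first $n$ with $\eta(n)<\infty$, and put
$$
 \varphi=\max_{n>k_-}\frac{\eta(k_-)-\eta(n)}{n-k_-}>0.
$$
Then $\eta(n)+\varphi n$ has smallest minimizer $k_-$, and a largest minimizer $k_+>k_-$. Both satisfy the hypotheses of Lemma \ref{L:frag} b).
\\[1mm]
2) {\it The finite problem.} Let $z_1,...,z_6$ be the points of $X_6$ and $\bf e$ a unit vector. Put a copy of $G$ at each point $R\rho z_a$, and a single proton at each point $R(\rho z_a+{\bf e}/\varphi_a)$, where $\varphi_a=\varphi+w_a/\rho$. Let $K_*$ be the sum of the minima of $E_{F_i}$ over these twelve fragments, and $\calW(n)=\lim R(W(n)-K_*)$.

If $\calW(n)<\infty$, all charges are nonnegative and each single proton has at least two electrons. Removing an electron from a single proton with more than two, or from a copy of $G$ with more than $3z$, then strictly lowers $\calW$. For the finitely many remaining occupations, as $\rho\to\infty$,
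$$
 \calW=\sum_a\bigl(\eta(n_a)+\varphi q_a\bigr)+\frac1\rho\Bigl[\sum_aw_aq_a+\sum_{a<b}\frac{(q_a+1)(q_b+1)}{|z_a-z_b|}\Bigr]+O(\rho^{-2}),
$$
where $n_a$ and $q_a$ refer to the copies of $G$. The minimizers of the first sum lie in the box $[k_-,k_+]^6$ and include all its corners.

Choose the $w_a$ so that, on the corners, the square bracket equals a constant minus $\frac12(k_+-k_-)^2\cut(\{z_a:n_a=k_+\})$. The bracket is affine in each variable, and its two minimizing corners are not adjacent. So they are its only minimizers on the box. Call the corresponding occupations $n^-$ and $n^+$. Their electron numbers satisfy $N_+-N_-=2(k_+-k_-)\ge2$. Now decrease all $w_a$ by the same small amount, and fix $\rho$ large. Then $\calW(n^+)<\calW(n^-)$, and $n^-$ is the unique minimizer of $\calW$ among occupations with at most $N:=N_-+1$ electrons.
\\[1mm]
3) {\it The quantum problem.} By Lemma \ref{L:frag} b), $E_F(N_\pm)\le W(n^\pm)+o(1/R)$. Consider a piece with $N$ or $N-1$ electrons and group sizes $n\neq n^-$. The bracket in \eqref{piece} is at least $W(n^-)+c/R$. If some $q_i$ is negative this follows from \eqref{zh}. Otherwise it follows from step 2, since the free electrons contribute nonnegative terms. For $n=n^-$ the bracket is at least $W(n^-)-o(1/R)$. Hence
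\be\label{smallE}
 E_F(N)=W(n^-)+o(1/R)>E_F(N_+).
\ee
By (F1), $\calB(F)$ contains $1$ and some number larger than $N$.

Suppose that $H_N$ has a ground state. Take $L=CR$ so that $B(0,L)$ contains all balls. On a piece with $N-1$ electrons and $n=n^-$ we have $\calN=N_-\ge Z+6$. All other pieces have excess energy at least $c/R$. So \eqref{hyp} holds with $\varepsilon=5/Z$ and a large $b$ independent of $R$. By Lemma \ref{L:barrier}, all $N$ electrons lie in $B(0,\Lambda L)$ with probability $1-o(1)$. On this event the bracket in \eqref{piece} is at least $W(n^-)+c/R$ also for $n=n^-$, because the one free electron is repelled by the six hydrogen anions. This contradicts \eqref{smallE} for large $R$. So $N\notin\calB(F)$. \qed

\section{Charged shells and formation of arbitrary gaps}\label{S:shell}
We first transfer Theorem \ref{T:class} to a cluster, at the price of a linear term.
\begin{proposition}\label{P:core} For every nonempty finite set $P$ of positive integers there are a cluster $F_0$, a number $u\in(0,A)$ and an integer $m$ such that $f(n)=E_{F_0}(n)+un$ has pattern $P$ at $m$, and
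\be\label{flat}
 f(m)-\min f<\tfrac12(A-u).
\ee
\end{proposition}
The shell supplies this linear term. For a large integer $M$ put
\be
 L=M/u,\qquad d=M^{3/5},\qquad r=M^{11/20}.
\ee
Let $y_1,...,y_M$ be $M$ points of $d\Z^3\setminus B(0,L)$ which are closest to the origin.
\begin{theorem}\label{T:shell} Let $F_0$, $u$, $m$ be as in Proposition \ref{P:core}. For all large $M$, the cluster $F=F_0\cup\{y_1,...,y_M\}$ satisfies the conclusions of Theorem \ref{T:main} with $N_0=2M+m$.
\end{theorem}
{\bf Proof of Theorem \ref{T:main} using Theorem \ref{T:shell}.} The case $P=\emptyset$ follows from $P=\{1\}$, so let $P\neq\emptyset$. Theorem \ref{T:shell} covers all large $N_0$ with the parity of $m$. Both parities are available. Indeed, the proof of Proposition \ref{P:core} below gives $m=5|X|+m'$, where $e$ has pattern $P$ at $m'$. Adding to $X$ one site with a very large value of $v$ preserves this pattern and $m'$, and so changes the parity of $m$. \qed
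\\[2mm]
{\bf Proof of Proposition \ref{P:core}.} Let $D$ consist of two protons at a large distance $\ell$. By \eqref{first} with $u=A$, the energies $E_D(2)$, $E_D(3)$, $E_D(4)$ equal $-1$, $-1-A$, $-1-2A+1/\ell$ up to $o(1/\ell)$. Fix $\ell$ large and put
$$
 u_*=E_D(3)-E_D(4)=A-1/\ell+o(1/\ell)\in(0,A).
$$
Using also \eqref{conv} and (F2), we see that $E_D(n)+u_*n$ decreases strictly up to $n=3$ and has exactly the minimizers $3$ and $4$. For a single proton, the corresponding function decreases strictly up to its only minimizer $2$.

Take $(X,v)$ from Theorem \ref{T:class}, with $e$ having pattern $P$ at $m'$. For each $x\in X$ put a copy of $D$ at $Rx$ and a single proton at $R(x+s_x{\bf e})$, where $T$ is large and
$$
 \frac1{s_x}=T+v(x)-2\sum_{x'\in X\setminus\{x\}}\frac1{|x-x'|}.
$$
Call this cluster $F_0$, and apply \eqref{first} with $u_*$. Every fragment has charge $1$, except that the copies of $D$ on some set $S\subseteq X$ carry one more electron. The potential at $x$ of the unit charges on all other fragments is $(T+v(x)+O(1/T))/R$. With $u=u_*-T/R$ we therefore obtain
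$$
 f(5|X|+k)={\rm const}+\frac{e(k)+O(1/T)+o(1)}R\qquad(0\le k\le|X|).
$$
For $n<5|X|$, any optimal splitting in \eqref{conv} leaves some fragment below its smallest minimizer, so $f(n+1)\le f(n)-c$. For $n>6|X|$, \eqref{conv} and (F2) give $f(n)\ge\min f+c$. Choose $T$ large and then $R$ large. Then $f$ has pattern $P$ at $m=5|X|+m'$, and \eqref{flat} holds since its left hand side is $O(1/R)$. \qed
\\[2mm]
It remains to prove Theorem \ref{T:shell}. We never compute the energy of the shell, and only compare states which differ by defects. From now on $F_0$ is fixed, $y_0=0$, $F_i=\{y_i\}$ for $i\ge1$, and $E_i=E_{F_i}$. By (F2) we may assume $N\le3Z$. All $o(1)$ terms refer to $M\to\infty$ and are uniform in $N$, in the states, and in the indices.
\\[2mm]
{\bf The potential of the shell.} The cubes of side $d$ centred at $y_1,...,y_M$ have total volume $Md^3=o(L^3)$. They cover $\{L+d<|x|<L'-d\}$, where $L'=\max|y_j|$, so $L'=L+o(L)$. They lie in $\Sigma=\{L-d\le|x|\le L'+d\}$, whose volume is $Md^3+O(L^2d)=Md^3(1+o(1))$. Since the centres are $d$-separated,
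\be\label{pack}
 \sum_{j=0}^M(d+|x-y_j|)^{-2}\le CM^{1/3}d^{-2}=o(1/d)\qquad\mbox{for all }x.
\ee
Comparing each term below with the mean of $|x-z|^{-1}$ over its cube, and using \eqref{pack} and Newton's theorem, we find
\be\label{pot}
 \sum_{j=1}^M\frac1{\max\{|x-y_j|,d\}}\le\frac1{d^3}\int_\Sigma\frac{dz}{|x-z|}+o(1)\le u+o(1)\qquad\mbox{for all }x.
\ee
{\bf Defects.} Choose a partition $\sum_i\chi_i^2+\chi_\infty^2=1$ of $\R^3$ with gradients $O(1/r)$, where $\chi_i$ is supported in $B_i=B(y_i,r)$ and equals $1$ on $B(y_i,r/2)$. Applying it to every electron splits a normalized state $\Psi$ into pieces with $\sum|\Phi|^2=|\Psi|^2$. The IMS error is $O(N/r^2)=o(1)$.

Let a piece have $N_i$ electrons in group $i$. Define capacities $\bar n_0=3|F_0|$ and $\bar n_i=2$ for $i\ge1$, and put $n_i=\min\{N_i,\bar n_i\}$. By (F2), $E_i(N_i)=E_i(n_i)$. The {\it loose} electrons are the free electrons together with the $N_i-n_i$ surplus electrons of each group. In the formulae below, the latter are assigned the position $y_i$. Let $s$ be the number of loose electrons and $h=\sum_{i\ge1}(2-n_i)$ the number of {\it vacancies}, so that
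\be\label{count}
 N=2M+n_0+s-h.
\ee
For occupations $n'$ with $n_i'\le\bar n_i$, let $K(n')$ be the infimum of the energy over normalized pieces with $n_i'$ electrons in $B_i$ and no free electrons. Thus $K(n')\ge E_F(\sum n_i')$. Put
$$
 U'(x)=\sum_{j=0}^M\frac{n_j'-|F_j|}{\max\{|x-y_j|,d\}},\qquad\omega(x)=\frac L{L+|x|}.
$$
By \eqref{pot}, $|U'|\le u+o(1)$.
\begin{lemma}\label{L:exchange} For every piece $\Phi$ and every such $n'$,
\begin{align*}
 \langle\Phi,H_N\Phi\rangle\ge\int|\Phi|^2\Bigl\{K(n')&+\sum_{i:\,n_i\neq n_i'}\bigl[E_i(n_i)-E_i(n_i')+(n_i-n_i')U'(y_i)-o(1)\bigr]\\
 &+\sum_{x\;{\rm loose}}\bigl[U'(x)-o(1)\,\omega(x)\bigr]\Bigr\}.
\end{align*}
\end{lemma}
The error here is small per defect, however large the shell is. We prove the lemma at the end.
\\[2mm]
{\bf Proof of Theorem \ref{T:shell} using Lemma \ref{L:exchange}.} If each of $B_1,...,B_M$ contains two electrons, the potential of the shell in $B_0$ is $u+o(1)$, wherever in the balls these electrons are. Confining the core to $B_0$ costs $o(1)$. So there is a number $K_*$, depending on $M$, with
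\be\label{full}
 K(n_0,2,...,2)=K_*+f(n_0)+o(1)\qquad(0\le n_0\le\bar n_0).
\ee
Apply the lemma with $n'=(n_0,2,...,2)$. By (F3) each vacancy contributes at least $A-u-o(1)$. Also $U'(x)\ge M/(|x|+2L)-C/\max\{|x|,d\}\ge c\,\omega(x)$. Hence
\be\label{key}
 \langle\Phi,H_N\Phi\rangle\ge\int|\Phi|^2\Bigl\{K_*+f(n_0)+\tfrac34(A-u)h+c\sum_{x\;{\rm loose}}\omega(x)-o(1)\Bigr\}.
\ee
By (F1), the theorem follows from three claims.
\\[1mm]
1) $E_F(N+1)<E_F(N)$ for $0\le N<N_0$.
\\
2) $E_F(N_0+k)<E_F(N_0+k-1)$ for $k\in P$.
\\
3) $H_{N_0+k}$ has no ground state if $k\ge1$ and $k\notin P$.
\\[1mm]
ad 1): It suffices to show that every piece has Rayleigh quotient at least $E_F(N+1)+c$. Suppose first that $h\le s$. By \eqref{count}, $n_0<m$ and $2M+n_0+1\le N+1$. Since $f(n_0)>f(n_0+1)$, the assertion follows from \eqref{key} and \eqref{full}.

If $h>s$, obtain $n'$ from $n$ by filling $s+1$ vacancies one at a time, always choosing a bare shell proton if one is left. Then $\sum n_i'=N+1$, and we apply the lemma. If $n'$ has no bare shell proton, then $U'\ge-o(1)$, and each filled vacancy contributes at least $A-u-o(1)$. Otherwise all $s+1$ electrons went to bare protons. Each then contributes at least $\frac12-u-o(1)$, while each of the $s$ loose electrons contributes at least $-u-o(1)$. As $u<A\le\frac16$, the total is at least $c(s+1)$ in both cases.
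\\[1mm]
ad 2): For $k\ge0$ put $\tau_k=\min_{n\le m+k}f(n)\le f(m)$, and let $N=N_0+k$. If $h=0$, then $n_0\le m+k$ and $f(n_0)\ge\tau_k$. If $h\ge1$, then by \eqref{flat}
$$
 f(n_0)+\tfrac34(A-u)h\ge\tau_k+\tfrac14(A-u).
$$
Together with \eqref{full} and \eqref{key} this gives
\be\label{energy}
 E_F(N_0+k)=K_*+\tau_k+o(1).
\ee
For $k\in P$ we have $\tau_k<\tau_{k-1}$, as required.
\\[1mm]
ad 3): Let $N=N_0+k$, and let $\calN$ count the electrons in $B(0,2L)$. On any piece $\calN\ge2M-h$. So \eqref{key} for $N-1$ electrons and \eqref{energy} give
$$
 \calN+C\bigl(H_{N-1}-E_F(N)\bigr)\ge2M-C\ge\tfrac32Z.
$$
Thus Lemma \ref{L:barrier} applies with radius $2L$, $b=1$ and $\varepsilon=\frac12$. In a ground state of $H_N$, all electrons would lie in $B(0,2\Lambda L)$ with probability $1-o(1)$. The bracket in \eqref{key} is always at least $K_*+\tau_k-o(1)$. On this event it is at least $K_*+\tau_k+c$, with $c$ independent of $k$ and $M$. Indeed, there is a vacancy, or there is a loose electron with $\omega\ge1/(1+2\Lambda)$, or else $n_0=m+k\le\bar n_0$ and $f(n_0)>f(m)\ge\tau_k$. Summing over the pieces contradicts \eqref{energy}. \qed
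\\[2mm]
{\bf Proof of Lemma \ref{L:exchange}.} Let $\calD=\{i:N_i\neq n_i'\}$. For $i\in\calD$, bound the Hamiltonian of fragment $i$ below by its infimum $E_i^r(N_i)$ over states confined to $B_i$. Drop the kinetic energy of the free electrons. In the remaining terms, the variables of the free electrons and of the groups in $\calD$ are parameters, and we fix them.

Let $\mu_i$ be the signed measure formed by the electrons and protons of fragment $i$. For $i\in\calD$ choose a state of $n_i'$ electrons, supported in $B(y_i,r/4)$, with energy $E_i(n_i')+o(1)$. Let $\nu_i$ be its mean charge distribution, protons included. For $i\notin\calD$ put $\nu_i=\mu_i$. Write $I(\cdot,\cdot)$ for the Coulomb interaction of two measures.

The product of the chosen states with $\Phi$, viewed as a normalized function of the variables not fixed, is a trial state for $K(n')$. So the Hamiltonians of the fragments $i\notin\calD$, together with $\sum_{i<j}I(\nu_i,\nu_j)$, have expectation at least
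\be\label{trial}
 K(n')-\sum_{i\in\calD}\bigl(E_i(n_i')+o(1)\bigr).
\ee
With $\beta_i=\mu_i-\nu_i$, the part of the interaction not yet counted is
\be\label{rest}
 \sum_{i\in\calD}\sum_{j\neq i}I(\beta_i,\nu_j)+\sum_{x\;{\rm free}}\sum_jI(\delta_x,\nu_j)+\Gamma,
\ee
where $\Gamma$ is the sum of the pair interactions among the measures $\beta_i$ and $\delta_x$. We bound the three terms pointwise.
\\[1mm]
{\it First term.} On $B_i$, the potential of $\nu_j$ differs from $(n_j'-|F_j|)/|y_i-y_j|$ by $O(r|y_i-y_j|^{-2})$. By \eqref{pack}, the term with index $i$ is at least $(N_i-n_i')U'(y_i)-o(1)(N_i+1)$.
\\[1mm]
{\it Second term.} If $|x-y_j|\ge d$, replacing $\nu_j$ by a point charge costs $O(r|x-y_j|^{-2})$. These errors add up to $o(1)$ for $|x|\le4L$, by \eqref{pack}, and to $O(rM/|x|^2)$ otherwise. Only boundedly many $j$ have $|x-y_j|<d$, and for these $I(\delta_x,\nu_j)\ge-C/r$. So the term with index $x$ is at least $U'(x)-o(1)\omega(x)$.
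\\[1mm]
{\it Third term.} We use Onsager's smearing argument \cite{On39}. The protons cancel in $\beta_i$. So $\beta_i$ consists of $N_i$ unit point charges in $B_i$, minus a density of bounded mass in $B(y_i,r/4)$. Convolve each $\beta_i$ with the uniform probability measure on a ball of radius $d/4$. Do the same with $\delta_x$ if $|x|\le4L$, and use the radius $|x|/4$ if $|x|>4L$.

By Newton's theorem no repulsion increases. No attraction changes, except between a free electron $x$ and the boundedly many $\beta_i$ with $|x-y_i|<d$, where the original attraction is $O(1/r)$ in size. The Coulomb kernel is positive definite, so the smeared pair interactions add up to at least minus the sum of the self-energies. Hence
$$
 \Gamma\ge-\frac{C_1}d\sum_{i\in\calD}(N_i+1)^2-o(1)\sum_{x\;{\rm free}}\omega(x).
$$

The quadratic terms are absorbed by the repulsion inside the balls. We have $E_i^r(N_i)\ge E_i(n_i)$ and also $E_i^r(N_i)\ge N_i(N_i-1)/(4r)-CN_i$. The convex combination with weight $4C_1r/d=o(1)$ on the second bound gives
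$$
 E_i^r(N_i)\ge E_i(n_i)+\frac{C_1}d(N_i+1)^2-o(1)(N_i+1).
$$
Add these inequalities, \eqref{trial}, and the bounds for \eqref{rest}. Finally, $\sum_{i\in\calD}(N_i+1)$ is at most $C$ times the number of indices with $n_i\neq n_i'$ plus $C$ times the number of surplus electrons, and $\omega(y_i)\ge\frac13$. This gives the asserted inequality. \qed

\begin{small}
\begin{thebibliography}{CFKS87}
\bibitem[Ba60]{Ba60} N.~W.~Bazley, Lower bounds for eigenvalues with application to the helium atom, Phys. Rev. 120, 144--149, 1960.
\bibitem[Be29]{Be29} H.~Bethe, Berechnung der Elektronenaffinit\"at des Wasserstoffs, Z. Phys. 57, 815--821, 1929.
\bibitem[CFKS87]{CFKS87} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch, B.~Simon, {\it Schr\"odinger Operators}, Springer, 1987, Chapter 3.
\bibitem[DLN24]{DLN24} S.~Di Marino, M.~Lewin, L.~Nenna, Ground state energy is not always convex in the number of electrons, J. Phys. Chem. A 128, 10697--10706, 2024.
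\bibitem[DLN25]{DLN25} S.~Di Marino, M.~Lewin, L.~Nenna, Grand-canonical optimal transport, Arch. Ration. Mech. Anal., 2025.
\bibitem[Fr18]{Fr18} G.~Friesecke, A simple counterexample to the Monge ansatz in multi-marginal optimal transport, convex geometry of the set of Kantorovich plans, and the Frenkel-Kontorova model, arXiv:1808.04318, 2018.
\bibitem[Lia26]{Lia26} H.~Liang, Absence of binding for the helium anion, arXiv:2611.19370, 2026.
\bibitem[Li83]{Li83} E.~H.~Lieb, Density functionals for Coulomb systems, Int. J. Quantum Chem. 24, 243--277, 1983.
\bibitem[Li84]{Li84} E.~H.~Lieb, Bound on the maximum negative ionization of atoms and molecules, Phys. Rev. A 29, 3018--3028, 1984.
\bibitem[LS10]{LS10} E.~H.~Lieb, R.~Seiringer, {\it The Stability of Matter in Quantum Mechanics}, Cambridge University Press, 2010.
\bibitem[MS80]{MS80} J.~D.~Morgan III, B.~Simon, Behavior of molecular potential energy curves for large nuclear separations, Int. J. Quantum Chem. 17, 1143--1166, 1980.
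\bibitem[Na12a]{Na12a} P.~T.~Nam, New bounds on the maximum ionization of atoms, Commun. Math. Phys. 312, 427--445, 2012.
\bibitem[Na12b]{Na12b} P.~T.~Nam, On the number of electrons that a nucleus can bind, arXiv:1209.3642, 2012.
\bibitem[Na22]{Na22} P.~T.~Nam, The ionization problem in quantum mechanics, arXiv:2206.15393, 2022.
\bibitem[On39]{On39} L.~Onsager, Electrostatic interaction of molecules, J. Phys. Chem. 43, 189--196, 1939.
\bibitem[OA26]{OA26} OpenAI, Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms, preprint, github.com/openai/math, 2026.
\bibitem[PPLB82]{PPLB82} J.~P.~Perdew, R.~G.~Parr, M.~Levy, J.~L.~Balduz, Density-functional theory for fractional particle number: derivative discontinuities of the energy, Phys. Rev. Lett. 49, 1691--1694, 1982.
\bibitem[Ru82]{Ru82} M.~B.~Ruskai, Absence of discrete spectrum in highly negative ions II, Commun. Math. Phys. 85, 325--327, 1982.
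\bibitem[Si82]{Si82} I.~M.~Sigal, Geometric methods in the quantum many-body problem. Nonexistence of very negative ions, Commun. Math. Phys. 85, 309--324, 1982.
\bibitem[Zh60]{Zh60} G.~M.~Zhislin, A study of the spectrum of the Schr\"odinger operator for a system of several particles, Trudy Moskov. Mat. Obshch. 9, 81--120, 1960.
\end{thebibliography}
\end{small}

\end{document}
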